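\documentclass[10pt,reqno]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerAssumption}{Assumption}
\newenvironment{Assumption}[1]
{\renewcommand\theinnerAssumption{#1}\innerAssumption}{\endinnerAssumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\widehat\alpha}
\newcommand{\hX}{\widehat X}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{A short proof of the Tikhonov theorem\\ for McKean-Vlasov two-scale systems}
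\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the stochastic Tikhonov theorem of Burzoni, Cecchin and Cosso, in its forward and in its forward-backward formulation, and we deduce their approximation theorem for mean field control problems. Monotonicity is applied directly to the fast variable and its limit, and the resulting term is estimated by one integration by parts against a moving average. The proof needs no a priori bounds, no auxiliary equations and no iterated limit. It also allows a larger noise in the fast equation, up to the sharp threshold, and it gives an error bound in the forward-backward case.
\end{abstract}

\section{Introduction}

This paper contains a simpler proof of the Tikhonov theorem for McKean-Vlasov stochastic differential equations due to Burzoni, Cecchin and Cosso \cite{BCC}. We treat both of its formulations, for forward systems (Theorem \ref{T:I}) and for forward-backward systems (Theorem \ref{T:II}), as well as its application to optimal control (Theorem \ref{T:control}).

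The classical result of Tikhonov \cite{Tik} concerns the ordinary differential equations
\[
\dot x^\eps_t=b(t,x^\eps_t,a^\eps_t),\qquad \eps\,\dot a^\eps_t=B(t,x^\eps_t,a^\eps_t).
\]
If $B(t,x,\cdot)$ has a stable root, then, as $\eps\to0$, the \emph{fast} variable $a^\eps$ follows that root outside an initial layer, and the \emph{slow} variable $x^\eps$ converges to the solution of the reduced equation. Kabanov and Pergamenshchikov \cite{KP} extended this to diffusions with a small noise, of intensity $\beta^\eps$, in the second equation. When $\beta^\eps=\sqrt\eps$ the noise survives in the limit and one obtains an averaging principle instead; see \cite{RSX} for McKean-Vlasov equations. Sheng, Wu and Yin \cite{SWY} have recently proved such a principle for mean field forward-backward systems, with an application to control. Their coefficients are autonomous and Lipschitz, and their slow diffusion coefficient does not depend on the fast variable, so their theorem does not contain those considered here.

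In \cite{BCC} the limit $\ha$ of the fast variable $A^\eps$ is merely a square integrable process, and $A^\eps\to\ha$ in $L^2(dt\otimes d\bP)$. The difficulty is that It\^o's formula cannot be applied to $A^\eps-\ha$. The proof in \cite{BCC}, the only one we know of, begins with bounds on the solutions that are uniform in $\eps$. It then approximates $\ha$ by absolutely continuous processes $\alpha^n$, solves the slow equations again with control $\alpha^n$, compares the two-scale system with these auxiliary solutions, and takes limits in $\eps$ and $n$ one after the other. In the forward case the comparison goes through convolution estimates with kernels $\e^{-c(t-s)/\eps}$ and ends with a subsequence argument. In the forward-backward case several components are shown to converge in turn before $A^\eps$ is reached.

Our simplification is to \emph{keep the regularized process out of the coefficients}. Let $R^\eps$ be the expression that vanishes in the limit problem, evaluated along the two-scale system; in the forward case $R^\eps=-B$. Monotonicity needs no time regularity, so it can be applied to $A^\eps$ and $\ha$ themselves. For any process $v$ it gives
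\[
c\,\|A^\eps-\ha\|^2\ \le\ (R^\eps,A^\eps-\ha)\ =\ (R^\eps,A^\eps-v)+(R^\eps,v-\ha).
\]
We take for $v$ a moving average of $\ha$ over the relaxation time of the fast equation. The first term on the right is then handled by one integration by parts, and the second by the Cauchy-Schwarz inequality. Since $\|R^\eps\|$ is at most linear in the error $\|A^\eps-\ha\|$, the inequality closes by itself. The uniform bounds, the auxiliary equations, the convolution estimates and the second limit are no longer needed.

The hypotheses also become weaker. The condition $\beta^\eps=o(\eps)$ of \cite{BCC} is replaced by $\beta^\eps=o(\eps^{1/2})$ in the forward case and by $\beta^\eps=o(\eps^{3/4})$ in the forward-backward case, and both conditions are sharp (Remark \ref{R:sharp}). Continuity of $B$ in the fast variable, which the proof in \cite{BCC} invokes, is not needed for convergence.

The tools are known. The use of an absolutely continuous comparison process, and the quadratic expressions to which It\^o's formula is applied, come from \cite{BCC}. The argument as a whole is a stochastic form of the energy method for singular perturbations of Huet \cite{Huet} and J.-L. Lions \cite{Lions}, and the moving averages are Steklov's. The duality computation in Lemma \ref{L:FB} is that of Hu and Peng \cite{HP} and Peng and Wu \cite{PW}; see \cite{RSZ} for the McKean-Vlasov case, and Meynard \cite{Mey} for its reading as strong monotonicity on the space of controls. The basic linear case of Theorem \ref{T:II} is the tracking problem solved by Bank, Soner and Vo\ss{} \cite{BSV}. Nutz and Vo\ss{} \cite{NV} bound the value of that problem by the $L^2$ translation modulus of the target, and our estimate \eqref{rate} is a nonlinear counterpart of their bound.

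Section \ref{S:Tik} proves the two Tikhonov theorems, which contain \cite[Theorems 2.8 and 2.10]{BCC}. Section \ref{S:control} deduces \cite[Theorem 3.4]{BCC}. These proofs apply to any solution of the two-scale systems and use no result of \cite{BCC}. Existence and uniqueness play no role in them, and are treated for completeness in Appendix \ref{S:App}.

\section{Tikhonov theorems for two-scale stochastic systems}\label{S:Tik}

We work on a complete probability space $(\Omega,\cF,\bP)$ carrying an $m$-dimensional Brownian motion $W$ and a $\sigma$-algebra $\cG$ independent of $W$. The filtration $(\cF_t)$ is the completed one generated by $\cG$ and $W$. We fix $T>0$ and initial conditions $\xi\in L^2(\cG;\R^d)$, $\eta\in L^2(\cG;\R^k)$. Matrices carry the scalar product $\langle z,z'\rangle=\mathrm{tr}(z^\top z')$.

Omitting dimensions, $\bS^2$ denotes the continuous adapted processes with $\|X\|_{\bS^2}^2=\E\sup_{t\le T}|X_t|^2<\infty$, and $\bH^2$ the Hilbert space of square integrable progressive processes, with
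\[
(u,v)=\E\int_0^T\langle u_t,v_t\rangle\,dt,\qquad \|u\|^2=(u,u).
\]
We apply It\^o's formula only to products of processes in $\bS^2$ whose drift and diffusion coefficients are in $\bH^2$. The stochastic integrals that arise have mean zero, by the Burkholder-Davis-Gundy inequality. Constants $C$ may change from line to line and never depend on $\eps$.

All coefficients are jointly measurable, progressively in $(t,\omega)$. For square integrable random variables $X,A$ we abbreviate
\[
b_t(X,A)=b(t,\omega,X,\bP_X,A,\bP_A),
\]
where $\bP_X$ is the law of $X$, and similarly for the other coefficients. The symbol $\Delta$ denotes an unprimed quantity minus the primed one; thus $\Delta X=X-X'$ and $\Delta b_t=b_t(X,A)-b_t(X',A')$. We state Lipschitz and growth conditions in $L^2=L^2(\Omega,\cF,\bP)$. They follow, with a larger constant, from the pointwise conditions of \cite{BCC}, because the Wasserstein distance satisfies $\mathcal W_2(\bP_X,\bP_{X'})\le\|X-X'\|_{L^2}$.

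Given an $\R^k$-valued $u\in\bH^2$, put $u_t=\eta$ for $t<0$, and for $h>0$ define
\[
(S_hu)_t=\frac1h\int_{t-h}^tu_s\,ds,\qquad\quad \rho_u(h)=\sup_{0\le s\le h}\|u-u_{\cdot-s}\|.
\]
Since translations are continuous in $L^2((-1,T)\times\Omega)$, we have $\rho_u(h)\to0$ as $h\to0$. The process $v=S_hu$ is adapted and absolutely continuous, with $h\dot v=u-u_{\cdot-h}$ and $v-u=\frac1h\int_0^h(u_{\cdot-s}-u)\,ds$. Hence $v\in\bS^2$ and
\begin{equation}\label{Steklov}
v_0=\eta,\qquad \|v-u\|\le\rho_u(h),\qquad h\|\dot v\|\le\rho_u(h).
\end{equation}

\subsection{Tikhonov theorem I: forward systems}

For $\eps>0$ and a real number $\beta^\eps$, consider the following system in $\R^d\times\R^k$:
\begin{equation}\label{SysI}
\left\{\begin{aligned}
dX^\eps_t&=b_t(X^\eps_t,A^\eps_t)\,dt+\sigma_t(X^\eps_t,A^\eps_t)\,dW_t, & X^\eps_0&=\xi,\\
\eps\,dA^\eps_t&=B_t(X^\eps_t,A^\eps_t)\,dt+\beta^\eps\,\Sigma_t(X^\eps_t,A^\eps_t)\,dW_t,\qquad & A^\eps_0&=\eta.
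\end{aligned}\right.
\end{equation}
We call $(X,\alpha)\in\bS^2\times\bH^2$ a \emph{controlled pair} if it satisfies the first line of \eqref{SysI}, with $\alpha$ in place of $A^\eps$.

\begin{Assumption}{(A)}\label{A}
There are $K,\lambda>0$ such that, for all $t\in[0,T]$ and $X,X',A,A'\in L^2$:
\begin{enumerate}[\upshape1)]
\item $\|\Delta b_t\|_{L^2}+\|\Delta\sigma_t\|_{L^2}\le K(\|\Delta X\|_{L^2}+\|\Delta A\|_{L^2})$;
\item $\|B_t(X,A)\|_{L^2}+\|\Sigma_t(X,A)\|_{L^2}\le K(1+\|X\|_{L^2}+\|A\|_{L^2})$;
\item $\|B_t(X,A)-B_t(X',A)\|_{L^2}\le K\|\Delta X\|_{L^2}$;
\item $\E\langle B_t(X,A)-B_t(X,A'),\Delta A\rangle\le-\lambda\,\E|\Delta A|^2$.
\end{enumerate}
\end{Assumption}

\begin{lemma}\label{L:X}
Under Assumption \ref{A}-1) there is $C_0=C_0(K,T)>0$ such that any two controlled pairs satisfy
\[
\E\sup_{s\le t}|\Delta X_s|^2\le C_0\int_0^t\E|\Delta\alpha_s|^2\,ds,\qquad t\in[0,T].
\]
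\end{lemma}
\begin{proof}
By the Cauchy-Schwarz and Doob inequalities, the left-hand side is at most
\[
\int_0^t\big(2T\,\E|\Delta b_s|^2+8\,\E|\Delta\sigma_s|^2\big)ds\le C\int_0^t\big(\E|\Delta X_s|^2+\E|\Delta\alpha_s|^2\big)ds.
\]
Gronwall's lemma gives the claim.
\end{proof}

\begin{Assumption}{(B)}\label{B}
There is a controlled pair $(\hX,\ha)$ with $B_t(\hX_t,\ha_t)=0$, $dt\otimes d\bP$-a.e.
\end{Assumption}

\begin{theorem}[Tikhonov theorem I]\label{T:I}
Suppose that Assumptions \ref{A} and \ref{B} hold and that $\beta^\eps=o(\sqrt\eps)$. If $(X^\eps,A^\eps)\in\bS^2\times\bS^2$ solves \eqref{SysI}, then
\[
\|A^\eps-\ha\|+\|X^\eps-\hX\|_{\bS^2}\ \underset{\eps\to0}{\longrightarrow}\ 0.
\]
\end{theorem}
\begin{proof}
Let $(\cdot,\cdot)_\gamma$ and $\|\cdot\|_\gamma$ be the scalar product and the equivalent norm on $\bH^2$ obtained by replacing $dt$ with $\e^{-\gamma t}dt$, where $\gamma=4K^2C_0/\lambda^2$. Write $B,\Sigma$ for the coefficients evaluated along $(X^\eps,A^\eps)$, and set $r=\|A^\eps-\ha\|_\gamma$. By Lemma \ref{L:X} it suffices to show that $r\to0$.

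\smallskip
\noindent\emph{Monotonicity.} Lemma \ref{L:X} and Fubini's theorem give $\|X^\eps-\hX\|_\gamma^2\le(C_0/\gamma)r^2$, that is, $K\|X^\eps-\hX\|_\gamma\le\lambda r/2$. By Assumption \ref{B},
\[
B_t=\big[B_t(X^\eps_t,A^\eps_t)-B_t(\hX_t,A^\eps_t)\big]+\big[B_t(\hX_t,A^\eps_t)-B_t(\hX_t,\ha_t)\big].
\]
Items 3) and 4) of Assumption \ref{A} therefore yield
\begin{equation}\label{monoI}
(B,A^\eps-\ha)_\gamma\ \le\ K\|X^\eps-\hX\|_\gamma\,r-\lambda r^2\ \le\ -\frac\lambda2\,r^2.
\end{equation}

\noindent\emph{Integration by parts.} Let $v=S_\eps\ha$ and $\rho=\rho_{\ha}(\eps)$. Since $A^\eps_0=v_0$, It\^o's formula for $\frac\eps2\e^{-\gamma t}|A^\eps_t-v_t|^2$ gives
\[
0\ \le\ \frac\eps2\e^{-\gamma T}\E|A^\eps_T-v_T|^2+\frac{\eps\gamma}2\|A^\eps-v\|_\gamma^2\ =\ (B-\eps\dot v,A^\eps-v)_\gamma+\frac{(\beta^\eps)^2}{2\eps}\|\Sigma\|_\gamma^2.
\]
Split $A^\eps-v=(A^\eps-\ha)+(\ha-v)$ and use \eqref{monoI} and \eqref{Steklov}:
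\begin{equation}\label{keyI}
\frac\lambda2\,r^2\ \le\ \rho\,\|B\|_\gamma+\rho\,(r+\rho)+\frac{(\beta^\eps)^2}{2\eps}\|\Sigma\|_\gamma^2.
\end{equation}
The pair $(X^\eps,A^\eps)$ is within distance $Cr$ of the fixed pair $(\hX,\ha)$, so item 2) gives $\|B\|_\gamma+\|\Sigma\|_\gamma\le C(1+r)$. Thus $r^2\le\delta_\eps(1+r^2)$ with $\delta_\eps=C\big(\rho+\rho^2+(\beta^\eps)^2/\eps\big)\to0$, and so $r\to0$.
\end{proof}

\subsection{Tikhonov theorem II: forward-backward systems}

For a square integrable random variable $\Theta=(X,Y,Z,A)$ in $\R^d\times\R^d\times\R^{d\times m}\times\R^k$, write $\Phi_t(\Theta)=\Phi(t,\Theta,\bP_\Theta)$, $\Psi_t(\Theta)=\Psi(t,\Theta,\bP_\Theta)$ and $\phi(X)=\phi(X,\bP_X)$. These coefficients take values in $\R^d$, $\R^k$ and $\R^d$ respectively. Given $\Gamma\in\R^{k\times m}$, consider the following system for $\Theta^\eps=(X^\eps,Y^\eps,Z^\eps,A^\eps)$ and $(\bar Y^\eps,\bar Z^\eps)$:
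\begin{equation}\label{SysII}
\left\{\begin{aligned}
dX^\eps_t&=b_t(X^\eps_t,A^\eps_t)\,dt+\sigma_t(X^\eps_t,A^\eps_t)\,dW_t,\qquad & X^\eps_0&=\xi,\\
dY^\eps_t&=-\Phi_t(\Theta^\eps_t)\,dt+Z^\eps_t\,dW_t, & Y^\eps_T&=\phi(X^\eps_T),\\
d\bar Y^\eps_t&=-\Psi_t(\Theta^\eps_t)\,dt+\bar Z^\eps_t\,dW_t, & \bar Y^\eps_T&=0,\\
\eps\,dA^\eps_t&=-\bar Y^\eps_t\,dt+\beta^\eps\,\Gamma\,dW_t, & A^\eps_0&=\eta.
\end{aligned}\right.
\end{equation}
Solutions have $Z^\eps,\bar Z^\eps\in\bH^2$ and all other components in $\bS^2$. We call $(X,Y,Z,\alpha)\in\bS^2\times\bS^2\times\bH^2\times\bH^2$ a \emph{controlled quadruple} if it satisfies the first two lines of \eqref{SysII}, with $\alpha$ in place of $A^\eps$.

\begin{Assumption}{(C)}\label{C}
There are $K,\lambda>0$ such that, for all $t\in[0,T]$ and $\Theta,\Theta'\in L^2$:
\begin{enumerate}[\upshape1)]
\item Assumption \ref{A}-1) holds, $\|\Delta\Phi_t\|_{L^2}+\|\Delta\Psi_t\|_{L^2}\le K\|\Delta\Theta\|_{L^2}$, and $\|\Delta\phi\|_{L^2}\le K\|\Delta X\|_{L^2}$;
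\item $\E\langle\Delta\phi,\Delta X\rangle\ge0$, and
\[
\E\big[\langle\Delta b_t,\Delta Y\rangle+\langle\Delta\sigma_t,\Delta Z\rangle-\langle\Delta\Phi_t,\Delta X\rangle-\langle\Delta\Psi_t,\Delta A\rangle\big]\le-\lambda\,\E|\Delta A|^2.
\]
\end{enumerate}
\end{Assumption}

\begin{lemma}\label{L:FB}
Under Assumption \ref{C} there is $C_1=C_1(K,T)$ such that any two controlled quadruples $\Theta,\Theta'$ satisfy
\[
\|\Delta X\|_{\bS^2}+\|\Delta\Theta\|+\|\Delta\Psi\|\le C_1\|\Delta\alpha\|,\qquad\quad \lambda\|\Delta\alpha\|^2\le(\Delta\Psi,\Delta\alpha).
\]
\end{lemma}
\begin{proof}
It\^o's formula for $|\Delta Y|^2$ and Young's inequality give
\[
\E|\Delta Y_t|^2+\int_t^T\E|\Delta Z_s|^2ds\ \le\ K^2\,\E|\Delta X_T|^2+\int_t^T\Big(2K^2\,\E|\Delta Y_s|^2+\frac12\E|\Delta\Theta_s|^2\Big)ds.
\]
Absorb the $\Delta Z$ part of $\Delta\Theta$ on the left, bound $\Delta X$ by Lemma \ref{L:X}, and apply Gronwall's lemma. Together with $\|\Delta\Psi\|\le K\|\Delta\Theta\|$, this proves the first inequality. The second follows from It\^o's formula for $\langle\Delta X,\Delta Y\rangle$ and Assumption \ref{C}-2):
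\[
0\le\E\langle\Delta X_T,\Delta Y_T\rangle=(\Delta b,\Delta Y)+(\Delta\sigma,\Delta Z)-(\Delta\Phi,\Delta X)\le(\Delta\Psi,\Delta\alpha)-\lambda\|\Delta\alpha\|^2.\qedhere
\]
\end{proof}

\begin{Assumption}{(D)}\label{D}
There is a controlled quadruple $\widehat\Theta=(\hX,\widehat Y,\widehat Z,\ha)$ with $\Psi_t(\widehat\Theta_t)=0$, $dt\otimes d\bP$-a.e.
\end{Assumption}

\begin{theorem}[Tikhonov theorem II]\label{T:II}
Under Assumptions \ref{C} and \ref{D} there is $C=C(K,\lambda,T)$ such that, for every $\eps>0$, every solution of \eqref{SysII} satisfies
\begin{equation}\label{rate}
\|X^\eps-\hX\|_{\bS^2}+\big\|(A^\eps,Y^\eps,Z^\eps,\bar Y^\eps,\bar Z^\eps)-(\ha,\widehat Y,\widehat Z,0,0)\big\|\ \le\ C\Big(\rho_{\ha}(\sqrt\eps)+\frac{|\beta^\eps|\,|\Gamma|}{\eps^{3/4}}\Big).
\end{equation}
In particular, the left-hand side tends to $0$ as $\eps\to0$ if $\beta^\eps=o(\eps^{3/4})$.
\end{theorem}
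\begin{proof}
Write $\Psi$ for the process $\Psi_t(\Theta^\eps_t)$, and set
\[
r=\|A^\eps-\ha\|,\qquad N=\frac{\beta^\eps}{\eps}\,\Gamma W,\qquad u=\ha-N,\qquad v=S_{\sqrt\eps}\,u,\qquad\rho=\rho_u(\sqrt\eps).
\]
Since $\E|\Gamma(W_t-W_{(t-s)^+})|^2\le|\Gamma|^2s$, we have $\rho\le\rho_{\ha}(\sqrt\eps)+\sqrt T\,|\beta^\eps|\,|\Gamma|\,\eps^{-3/4}$. It therefore suffices to bound the left-hand side of \eqref{rate} by $C\rho$.

\smallskip
\noindent\emph{Integration by parts.} The process $D=A^\eps-N-v$ is absolutely continuous, with $D_0=0$ and $\dot D=-\bar Y^\eps/\eps-\dot v$. The product $\langle\bar Y^\eps,D\rangle$ vanishes at times $0$ and $T$, so It\^o's formula and \eqref{Steklov} give
\[
(\Psi,D)=(\bar Y^\eps,\dot D)=-\frac1\eps\|\bar Y^\eps\|^2-(\bar Y^\eps,\dot v)\ \le\ \frac\eps4\|\dot v\|^2\ \le\ \frac{\rho^2}4.
\]

\noindent\emph{Monotonicity.} We have $A^\eps-\ha=D+(v-u)$. Lemma \ref{L:FB}, applied to $\Theta^\eps$ and $\widehat\Theta$, gives $\|\Psi\|\le C_1r$ and
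\[
\lambda r^2\ \le\ (\Psi,A^\eps-\ha)=(\Psi,D)+(\Psi,v-u)\ \le\ \frac{\rho^2}4+C_1r\rho.
\]
Hence $r\le C\rho$, and the same lemma bounds the errors in $X^\eps,Y^\eps,Z^\eps$. Finally, $\bar Y^\eps_t+\int_t^T\bar Z^\eps_s\,dW_s=\int_t^T\Psi_s\,ds$, and the two terms on the left are orthogonal in $L^2$. So $\E|\bar Y^\eps_t|^2+\int_t^T\E|\bar Z^\eps_s|^2ds\le T\|\Psi\|^2\le C\rho^2$ for every $t$.
\end{proof}

\begin{remark}\label{R:sharp}
Neither condition on $\beta^\eps$ can be weakened. Take $d=k=m=1$, $b=\sigma=0$ and $\eta=0$. In \eqref{SysI} with $B=-a$ and $\Sigma=1$, we have $\ha=0$ and
\[
\E|A^\eps_t|^2=\frac{(\beta^\eps)^2}{2\eps}\big(1-\e^{-2t/\eps}\big).
\]
In \eqref{SysII} with $\Phi=\phi=0$, $\Psi=a$ and $\Gamma=1$, again $\ha=0$, and the system is solved by $\bar Y^\eps_t=p_tA^\eps_t$ with $p_t=\sqrt\eps\tanh((T-t)/\sqrt\eps)$, as in \cite{BSV}. Since $p_t\le\sqrt\eps$,
\[
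\E|A^\eps_t|^2\ge\frac{(\beta^\eps)^2}{2\eps^{3/2}}\big(1-\e^{-2t/\sqrt\eps}\big).
\]
\end{remark}

\section{Two-scale approximation of mean field control problems}\label{S:control}

Let the coefficients now be deterministic. Consider the minimization, over controlled pairs, of
\[
\E\bigg[\int_0^Tf(t,X_t,\bP_{X_t},\alpha_t,\bP_{\alpha_t})\,dt+g(X_T,\bP_{X_T})\bigg].
\]
With $p=(x,\mu,a,\nu)$, the Hamiltonian is $H(t,p,y,z)=\langle b(t,p),y\rangle+\langle\sigma(t,p),z\rangle+f(t,p)$. The symbols $\partial_\mu,\partial_\nu$ denote derivatives in the sense of P.-L. Lions, see \cite[Chapter 5]{CD}. The next two assumptions are those of \cite{BCC}.

\begin{Assumption}{(E)}\label{E}
The functions $b,\sigma,f$ are differentiable in each of $x,\mu,a,\nu$, and $g$ in each of $x,\mu$. Uniformly in $t$, all these derivatives are Lipschitz and grow at most linearly in all their arguments, including the extra argument of a Lions derivative. The derivatives of $b$ and $\sigma$ are uniformly bounded, the Lions derivatives being measured in $L^2(\mu)$ and $L^2(\nu)$.
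\end{Assumption}

Given $p,p'$ and random variables $X,A,X',A'$ with laws $\mu,\nu,\mu',\nu'$, denote the first order remainder of a function $F$ of $p$ by
\begin{align*}
R_F={}&F(p')-F(p)-\partial_xF(p)\cdot(x'-x)-\partial_aF(p)\cdot(a'-a)\\
&-\E\big[\partial_\mu F(p)(X)\cdot(X'-X)+\partial_\nu F(p)(A)\cdot(A'-A)\big].
\end{align*}

\begin{Assumption}{(F)}\label{F}
There are $\lambda_1,\lambda_2>0$ such that, for all such data and all $t,y,z$,
\[
R_g\ge0,\qquad R_{H(t,\cdot,y,z)}\ge\lambda_1|a'-a|^2+\lambda_2\,\E|A'-A|^2.
\]
\end{Assumption}

For $\Theta=(X,Y,Z,A)\in L^2$ put $P=(X,\bP_X,A,\bP_A)$. Let a tilde denote a copy on another probability space, with expectation $\tilde\E$. Define
\begin{equation}\label{coeff}
\begin{aligned}
\Phi_t(\Theta)&=\partial_xH(t,P,Y,Z)+\tilde\E\big[\partial_\mu H(t,\tilde P,\tilde Y,\tilde Z)(X)\big],\\
\Psi_t(\Theta)&=\partial_aH(t,P,Y,Z)+\tilde\E\big[\partial_\nu H(t,\tilde P,\tilde Y,\tilde Z)(A)\big],\\
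\phi(X)&=\partial_xg(X,\bP_X)+\tilde\E\big[\partial_\mu g(\tilde X,\bP_X)(X)\big].
\end{aligned}
\end{equation}
With these coefficients, \eqref{SysII} is the approximating system of \cite[Section 3]{BCC}, and Assumption \ref{D} is the condition imposed in Assumption (G) there. It says that $\widehat\Theta$ solves the optimality system of the Pontryagin principle, see \cite{ABC}.

\begin{theorem}\label{T:control}
Suppose that Assumptions \ref{E} and \ref{F} hold, and that Assumption \ref{D} holds for the coefficients \eqref{coeff}. Then every solution of \eqref{SysII} satisfies \eqref{rate}. In particular, if $\beta^\eps=o(\eps^{3/4})$, then $X^\eps\to\hX$ in $\bS^2$ and $(A^\eps,Y^\eps,Z^\eps,\bar Y^\eps,\bar Z^\eps)\to(\ha,\widehat Y,\widehat Z,0,0)$ in $\bH^2$.
\end{theorem}
\begin{proof}
By Theorem \ref{T:II} it is enough to check Assumption \ref{C}. The quantity $R_H=\langle R_b,y\rangle+\langle R_\sigma,z\rangle+R_f$ is nonnegative for all $y,z$, so $R_b=0$ and $R_\sigma=0$. Taking $p=(0,\delta_0,0,\delta_0)$, we see that $b$ and $\sigma$ are affine in $x$, $a$ and the means of $\mu$, $\nu$, with slopes bounded in $t$. The derivatives of $H$ in \eqref{coeff} are therefore those of $f$ plus linear functions of $(y,z)$ with bounded coefficients. Item 1) now follows from Assumption \ref{E}.

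For item 2), evaluate Assumption \ref{F} at $(p,p',y,z)=(P,P',Y,Z)(\omega)$ and take expectations. After exchanging $(\Theta,\Theta')$ with its copy by Fubini's theorem, we obtain
\[
\E\big[H(t,P',Y,Z)-H(t,P,Y,Z)\big]\ge-\E\big[\langle\Phi_t(\Theta),\Delta X\rangle+\langle\Psi_t(\Theta),\Delta A\rangle\big]+(\lambda_1+\lambda_2)\E|\Delta A|^2.
\]
Add the same inequality with $\Theta$ and $\Theta'$ interchanged. The left-hand sides sum to $-\E[\langle\Delta b_t,\Delta Y\rangle+\langle\Delta\sigma_t,\Delta Z\rangle]$, which gives the second inequality of item 2) with $\lambda=2(\lambda_1+\lambda_2)$. The same computation for $g$ gives the first.
\end{proof}

\begin{remark}\label{R:first}
In \cite[Remark 3.2]{BCC} a more natural system is set aside for lack of well-posedness and stability results. There the last two lines of \eqref{SysII} are replaced by $\eps\,dA^\eps_t=-\Psi_t(\Theta^\eps_t)\,dt+\beta^\eps\Gamma\,dW_t$, $A^\eps_0=\eta$; see \cite{SWY} for a related system. The proof of Theorem \ref{T:I} covers it. Indeed, with $B=-\Psi$, $\Sigma=\Gamma$ and $\gamma=0$, Lemma \ref{L:FB} gives \eqref{monoI} and $\|B\|\le C_1r$. Then \eqref{keyI} yields $\|A^\eps-\ha\|\le C\big(\rho_{\ha}(\eps)+|\beta^\eps|\,|\Gamma|/\sqrt\eps\big)$.
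\end{remark}

\appendix

\section{Existence and uniqueness}\label{S:App}

Nothing in this appendix is used above. We rely on two classical facts. First, for a fixed $\alpha\in\bH^2$, the uncoupled Lipschitz equations defining a controlled pair $(X^\alpha,\alpha)$, or quadruple $\Theta^\alpha$, have a unique solution, provided that their coefficients evaluated at the origin belong to $\bH^2$. This is the usual Picard iteration, see \cite[Section 4.2]{CD}. Second, the Minty-Browder theorem \cite[Chapter II]{Bre}: a continuous monotone map $F$ of a real Hilbert space into itself is onto if it is coercive, that is, if $(F(u),u)/\|u\|\to\infty$ as $\|u\|\to\infty$. It has the following standard consequence for equations of Hammerstein type.

\begin{lemma}\label{L:Ham}
On a real Hilbert space, let $M$ be continuous, with $\|M(a)\|\le C(1+\|a\|)$ and $(\Delta M,\Delta a)\ge c\|\Delta a\|^2$ for some $c>0$. Let $L$ be bounded and linear, with $(Lu,u)\ge0$. Then $M$ has exactly one zero, and for each $n$ the equation $a+LM(a)=n$ has exactly one solution.
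\end{lemma}
\begin{proof}
By the Minty-Browder theorem $M$ is bijective, and $M^{-1}$ is monotone and Lipschitz. If $a=M^{-1}(u)$ and $a_0=M^{-1}(0)$, then $(u,a-a_0)\ge c\|a-a_0\|^2$ and $\|u\|\le C(1+\|a-a_0\|)$, so $M^{-1}$ is coercive. Hence $M^{-1}(u)+Lu=n$ has a solution $u$, and $a=M^{-1}(u)$ solves our equation. Two solutions satisfy $c\|\Delta a\|^2\le-(\Delta M,L\Delta M)\le0$.
\end{proof}

\begin{proposition}
Suppose that $b,\sigma$, and in case 2) also $\Phi,\Psi$, belong to $\bH^2$ when evaluated at the origin. Let $\eps>0$.
\begin{enumerate}[\upshape1)]
\item Let Assumption \ref{A} hold, let $\Sigma$ satisfy the same Lipschitz condition as $\sigma$, and let $A\mapsto B_t(X,A)$ be continuous on $L^2$. Then Assumption \ref{B} holds, with a unique $\ha$, and \eqref{SysI} has a unique solution.
\item Let Assumption \ref{C} hold. Then Assumption \ref{D} holds, with a unique $\ha$, and \eqref{SysII} has a unique solution. So does the system of Remark \ref{R:first}.
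\end{enumerate}
\end{proposition}
\begin{proof}
Let $(Iu)_t=\int_0^tu_s\,ds$. Integration by parts gives $(Iu,u)_\gamma\ge0$ for all $\gamma\ge0$. The adjoint of $I$ in $\bH^2$ is $(I^*u)_t=\E[\int_t^Tu_s\,ds\,|\,\cF_t]$.

1) The map $M(\alpha)=-B(X^\alpha,\alpha)$ has linear growth on $\bH^2$ and is continuous by dominated convergence. The proof of \eqref{monoI}, applied to two arbitrary controlled pairs, shows that $M$ is strongly monotone for $(\cdot,\cdot)_\gamma$ whenever $\gamma\ge4K^2C_0/\lambda^2$. By Lemma \ref{L:Ham}, $M$ has a unique zero, and for each $\R^{k\times m}$-valued $w\in\bH^2$ there is a unique $A$ with
\[
A+\eps^{-1}IM(A)=\eta+\int_0^\cdot w_s\,dW_s.
\]
This equation shows that $A\in\bS^2$. It\^o's formula for $\e^{-\gamma t}|\Delta A_t|^2$ and the monotonicity of $M$ give $\gamma\|\Delta A\|_\gamma^2\le\|\Delta w\|_\gamma^2$. Moreover $\|\Delta\Sigma\|_\gamma\le2K\|\Delta A\|_\gamma$ if $\gamma\ge C_0$. So $w\mapsto(\beta^\eps/\eps)\Sigma(X^A,A)$ is a contraction for large $\gamma$, and its fixed points correspond to the solutions of \eqref{SysI}.

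2) By Lemma \ref{L:FB}, the map $M(\alpha)=\Psi(\Theta^\alpha)$ satisfies the hypotheses of Lemma \ref{L:Ham}. By martingale representation, the third line of \eqref{SysII} amounts to $\bar Y^\eps=I^*M(A^\eps)$ and determines $\bar Z^\eps$. The system thus reduces to
\[
A^\eps+\eps^{-1}II^*M(A^\eps)=\eta+(\beta^\eps/\eps)\Gamma W,
\]
and Lemma \ref{L:Ham} applies with $L=\eps^{-1}II^*$. For Remark \ref{R:first}, take $L=\eps^{-1}I$.
\end{proof}

\begin{remark}
The continuity in 1) holds if $B$ is continuous in $(a,\nu)$ and has pointwise linear growth. It is not listed in Assumption (A) of \cite{BCC}, but existence can fail without it. Take $k=1$, $\Sigma=0$, $\eta=0$ and $B=-(a-t)-\mathrm{sgn}(a-t)$, with $\mathrm{sgn}(0)=0$, so that $\ha_t=t$. For a solution, $D_t=A^\eps_t-t$ would satisfy $D_0=0$ and $\eps\dot D=-\eps-D-\mathrm{sgn}(D)$. If $\eps\le1$, then $D\dot D\le0$, so $D\equiv0$, which contradicts the equation.
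\end{remark}

\end{document}
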